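\documentclass[a4paper,10pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}^2}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Pe}{P^{\eps}_{\lambda,\delta}}

\title{Sharp $L^p$ norms of spectral projectors on arbitrarily small frequency intervals for the disk and spheres of revolution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On the Euclidean disk, consider the projector on the Dirichlet modes whose frequency lies in $[\lambda-\delta,\lambda+\delta]$ and whose caustic is at distance at least $\eps$ from the boundary. We show that the fourth power of its $L^2\to L^4$ norm is at most a constant times $\eps^{-1}\ln(2+\lambda\eps^{3/2})+(\lambda\delta)^{1/2}\ln(2/(\delta\eps))$, and that this is sharp, logarithms included. The result holds for every $\delta\le 1$, and for every $\eps$ down to the whispering gallery scale $\lambda^{-2/3}$. It improves a theorem of Chabert, in which $\eps$ is fixed and $\delta\ge\lambda^{-1/3+\eta}$. For fixed $\eps$ we also find the sharp $L^2\to L^p$ bound for every $2\le p\le\infty$, on the disk and on simple spheres of revolution with twist. The proof combines a bilinear estimate, in which each Bessel function is localized at a dyadic distance from its own caustic, with a local count of the joint spectrum.
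\end{abstract}

\section{Introduction}

Let $\Delta$ be the Laplacian of a compact Riemannian surface, with the Dirichlet condition if there is a boundary, and let
\[P_{\lambda,\delta}:=1_{[\lambda-\delta,\lambda+\delta]}(\sqrt{-\Delta}).\]
For small $\delta$, the $L^2\to L^p$ norm of this projector is sensitive to the geodesic flow up to time $1/\delta$, and its order of magnitude is known in few geometries (see the survey \cite{Ge}). For the Euclidean disk, Chabert \cite[Theorem 1]{Ch} proved the $L^2\to L^4$ bound
\begin{equation}\label{chabert}
C_{\eps,\eta}\,(\lambda\delta)^{1/8}\ln(\lambda)^{1/4},\qquad \delta\ge\lambda^{-1/3+\eta},
\end{equation}
after removing a conic neighborhood, of fixed size $\eps$, of the directions tangent to the boundary. That article leaves open the case of smaller bandwidths, the optimal power of $\delta$, and the rate at which $\eps$ may tend to zero. We answer these three questions, and then treat the other values of $p$.

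\subsection{Main results}

Let $\DD$ be the unit disk, with polar coordinates $(r,\theta)$. For $n\in\Z$ and $k\ge1$, let $\lambda_{k,n}$ be the $k$th positive zero of $J_{|n|}$. The normalized eigenfunction $e_{k,n}=c_{k,n}J_{|n|}(\lambda_{k,n}r)e^{in\theta}$ has its caustic on the circle of radius $|n|/\lambda_{k,n}$. We denote by $\Pe$ the orthogonal projector on the span of the $e_{k,n}$ such that
\begin{equation}\label{defP}
|\lambda_{k,n}-\lambda|\le\delta,\qquad |n|\le(1-\eps)\lambda_{k,n}.
\end{equation}
This is the cutoff to which the microlocalizer of \cite{Ch} is reduced in \cite[Section 2]{Ch}. Throughout,
\[0<\delta\le1,\qquad \lambda^{-2/3}\le\eps\le1/5,\qquad N:=(\lambda\delta)^{1/2}.\]
We call a bound \emph{sharp} if, for all large $\lambda$ and all such $\delta,\eps$, the reverse inequality holds once the center of the interval is moved to a suitable $\lambda'=\lambda+O(1)$. Some shift is needed, since a short interval may contain no eigenvalue.

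\begin{theorem}\label{main}
The following bound holds and is sharp, with absolute constants:
\[\|\Pe\|^4_{L^2(\DD)\to L^4(\DD)}\lesssim \frac1\eps\ln\big(2+\lambda\eps^{3/2}\big)+(\lambda\delta)^{1/2}\ln\frac{2}{\delta\eps}.\]
\end{theorem}

We compare this with \eqref{chabert}.
\begin{itemize}
\item For fixed $\eps$, the norm is $O((\lambda\delta)^{1/8}\ln(2/\delta)^{1/4})$ on the whole range $\lambda^{-1}\le\delta\le1$, and $O(\ln(\lambda)^{1/4})$ below it. At $\delta=1$ this is Sogge's bound, without loss. No remainder estimate in the Weyl law is used.
\item The exponent $1/8$ of $\delta$ is optimal, and the logarithm is necessary as soon as $\delta$ is polynomially small.
\item The bound $(\lambda\delta)^{1/8}\ln(\lambda)^{1/4}$ remains true exactly as long as $\eps\gtrsim(\lambda\delta)^{-1/2}$. At $\eps=\lambda^{-2/3}$ we reach the size $\lambda^{1/6}$ of the whispering modes.
\end{itemize}

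There is no logarithm at any other exponent.

\begin{theorem}\label{allp}
The following bounds hold and are sharp.

i. For $2\le p<4$, \quad $\|\Pe\|_{L^2\to L^p}\lesssim_p(\eps^{-1}+N)^{\frac12-\frac1p}$.

ii. For $4<p\le\infty$, \quad $\|\Pe\|_{L^2\to L^p}\lesssim_{p,\eps}G_p:=\lambda^{\frac12-\frac2p}(1+N)^{\max(\frac3p-\frac12,\,0)}$.
\end{theorem}

The modes with $|n|>(1-\eps/2)\lambda_{k,n}$ are $O(\lambda^{-\infty})$ on $\{r\le1-\eps\}$ when $\eps$ is fixed (Lemma \ref{bessel}). Moreover, the lower bounds for fixed $\eps$ are already attained in $\{r\le1/2\}$ (Section \ref{seclower}). Hence the following corollary.

\begin{corollary}
For fixed $\eps$, the bounds of Theorems \ref{main} and \ref{allp} hold and are sharp for $\|P_{\lambda,\delta}\|_{L^2(\DD)\to L^p(r\le1-\eps)}$.
\end{corollary}

The quantity $G_p$ comes from focusing at the center. Up to the critical exponent $6$, and at the price of an arbitrarily small power of $\lambda$, we can both remove the center and let $\eps$ tend to zero.

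\begin{theorem}\label{annulus}
Let $4<p\le6$, $0<r_0\le1/2$ and $\eta>0$. Set
\[F_p(q):=(q^2+N)^{\frac12-\frac1p}\Big(\frac\delta q+\frac q{\lambda^{1/3}}\Big)^{\frac2p-\frac12},\qquad F_p^*:=\max_{1\le q\le\eps^{-1/2}}F_p(q).\]
Then, uniformly in $\eps$,
\[\|\Pe\|_{L^2\to L^p(r_0\le r\le1)}\lesssim_{p,r_0,\eta}\lambda^\eta F^*_p,\qquad \|\Pe\|_{L^2\to L^p(\DD)}\lesssim_{p,\eta}\lambda^\eta(F_p^*+G_p).\]
Both bounds are sharp up to the factor $\lambda^\eta$.
\end{theorem}

For fixed $\eps$, $F_6^*\simeq\min(\lambda^{1/6},\lambda^{1/18}(1+\lambda\delta)^{1/6})$. Thus, even away from the center, Sogge's $L^6$ bound cannot be improved when $\delta\ge\lambda^{-1/3}$, while it improves by a power when $\delta$ is polynomially smaller than $\lambda^{-1/3}$. We do not determine the dependence on $\eps$ for $6<p<8$, nor the norm away from the center for $p>6$.

\subsection{Extension to spheres of revolution}

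Let $\Sigma$ be the sphere with a smooth metric $ds^2+R(s)^2d\theta^2$, $0\le s\le s_*$. We assume that $\Sigma$ is \emph{simple}: the only critical point of $R$ is a nondegenerate maximum, whose value we normalize to $1$. The action
\[H(\nu):=\int_{R>\nu}\sqrt{R(s)^2-\nu^2}\,\frac{ds}{R(s)}\]
is then smooth on $[0,1)$, and the \emph{twist} condition is that $H''$ does not vanish there. We define $\Pe$ by \eqref{defP}, where $(\lambda_{k,n},n)$ now runs over the joint spectrum of $(\sqrt{-\Delta},-i\partial_\theta)$.

\begin{theorem}\label{sphere}
Let $\Sigma$ be simple and satisfy the twist condition, and fix $\eps$. Then the bounds of Theorems \ref{main} and \ref{allp} hold on the whole of $\Sigma$ and are sharp, with constants depending on $\Sigma,\eps,p$.
\end{theorem}

An extension of \eqref{chabert} to a wider class of $S^1$-symmetric surfaces, away from the fixed points of the action, is outlined in \cite{Ch}. We only consider the spheres above, but the poles are included.

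\subsection{Background}

On a closed surface, Sogge \cite{So} proved that $\|P_{\lambda,1}\|_{L^2\to L^p}\lesssim\lambda^{\frac14-\frac1{2p}}+\lambda^{\frac12-\frac2p}$. Grieser \cite{Gr} noticed that the whispering modes of the disk violate this bound. Smith and Sogge \cite{SS} obtained the optimal substitute $\lambda^{\frac13-\frac2{3p}}+\lambda^{\frac12-\frac2p}$ for surfaces with boundary. In particular, Theorem \ref{allp}.ii is uniform in $\eps$ for $p\ge8$.

On the flat torus $\T^2$, eigenfunctions are bounded in $L^4$ by the theorem of Cooke and Zygmund \cite{Zy}. For $\delta\ge\lambda^{-1}$, Germain and Rydin Myerson \cite{GM} conjectured the bound $(\lambda\delta)^{\frac14-\frac1{2p}}+\lambda^{\frac12-\frac2p}\delta^{\frac12}$; see \cite{BD,DG} for results in this direction. Our theorems show that, for fixed $\eps$, the disk obeys this law for $p<4$ and departs from it at $p=4$. Our extremal examples are the analogues of the Knapp examples of \cite{GM}.

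For the disk and spheres of revolution, polynomial improvements in $L^\infty$ are proved in \cite{Ch2,CC}. Individual eigenfunctions of the disk are much simpler than spectral clusters, because the eigenspaces have dimension at most two. Their $L^p$ growth exponents are computed by Cheng \cite{Che}, and we claim no novelty for the bounds on single modes used below.

The closest work is \cite{Ch}. We borrow from it the use of zero sum sets, the observation that convexity makes the associated radial phases nonstationary, and the quadrilateral Jarn\'ik lemma, of which Lemma \ref{count}.ii is a version that is uniform up to the boundary. We also use the classical $L^4$ orthogonality argument \cite{Fe,Zy}, the decomposition of a square according to the separation of the frequencies \cite{TVV}, and, for Theorem \ref{annulus} only, decoupling \cite{BD}.

\subsection{Outline of the proof}

In Section \ref{secnot}, we sort the modes by the length of the chords that carry them. In Section \ref{secred}, we cut each mode dyadically according to the distance to its own caustic. We then show that the products of two pieces with indices $n,n'$ are almost orthogonal, unless they have the same sum $n+n'$ and nearly the same product $nn'$.

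In Section \ref{seclead}, we count such coincidences in the joint spectrum. The sum and the approximate product are both fixed, so the count is local and the total number of eigenvalues in the interval never appears. This is why $\delta$ can be arbitrarily small. For $p=4$, a range of dyadic distances contribute equally, which produces the logarithms. Section \ref{secrem} deals with the Airy region and the error in the BKW approximation, for which no radial oscillation is needed. In Section \ref{seclower}, we saturate the bounds by single modes and by beams along inscribed regular polygons.

\section{Notations and first reductions}\label{secnot}

For $t>\nu\ge0$, set
\[\sigma(t,\nu):=\sqrt{t^2-\nu^2},\qquad\varphi(t,\nu):=\sigma(t,\nu)-\nu\arccos(\nu/t),\qquad D:=t\partial_t,\]
and let $h_n:=(1+n)^{1/3}$. Direct computation gives
\begin{equation}\label{calc}
D\varphi=\sigma,\qquad-\partial_\nu\varphi=\arccos\frac\nu t\simeq\frac\sigma t,\qquad\partial_\nu^2\varphi=\frac1\sigma,\qquad\varphi\simeq\frac{\sigma^3}{t^2},\qquad|D^k\sigma^\alpha|\lesssim_{k,\alpha}\sigma^\alpha\Big(\frac{t^2}{\sigma^2}\Big)^k.
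\end{equation}
The following classical facts are justified in Appendix \ref{appbessel}.

\begin{lemma}\label{bessel}
Uniformly in $n\ge0$ and $k\ge1$:

i. For $t>n$, $J_n(t)=\sqrt{2/(\pi\sigma)}\,e^{O(t^2/\sigma^3)}\cos\vartheta_n(t)$, where $\vartheta_n=\varphi-\pi/4+O(t^2/\sigma^3)$ is continuous and $\sigma,\varphi$ are evaluated at $(t,n)$.

ii. For $t\ge0$, $|J_n(t)|\lesssim h_n^{-1}e^{-(n-t)_+/h_n}$.

iii. $\lambda_{k,n}>n+h_n$, \ $\varphi(\lambda_{k,n},n)=\pi k+O(1)$, \ and $c_{k,n}\simeq\lambda_{k,n}\,\sigma(\lambda_{k,n},n)^{-1/2}$.

iv. $\lambda_{k,n+1}\le\lambda_{k,n}+\pi/2$, and $\lambda_{k,n}^2-n^2$ is nondecreasing in $n$.
\end{lemma}

For the upper bounds, we may assume that $\lambda$ is large and, by symmetry, keep only $n\ge0$. We may also assume $\delta\ge\lambda^{-1}$, that is $N\ge1$. Indeed, the norms increase with $\delta$, while the claimed bounds keep the same order for $\delta\le\lambda^{-1}$.

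Consecutive zeros of $J_n$ are more than $2$ apart, so for each $n$ at most one $k=k_n$ satisfies \eqref{defP}. Let $Z$ be the set of $n\ge0$ for which there is one, and let $\lambda_n:=\lambda_{k_n,n}$. For $S$ a power of $2$, set
\[Z_S:=\{n\in Z:\ S/2<\sigma(\lambda,n)\le S\},\qquad q:=\lambda/S,\qquad L:=q+N/q.\]
We only consider those $S$ for which $Z_S\ne\emptyset$. Since $\lambda_n-n\ge\eps\lambda_n\gtrsim\lambda^{1/3}$, we have $1\lesssim q\lesssim\eps^{-1/2}\le\lambda^{1/3}$, and $\sigma(t,n)\simeq S$ for $n\in Z_S$ and $|t-\lambda|\le1$. By Lemma \ref{bessel}.i and \eqref{calc}, the equation $J_n(\lambda_n)=0$ gives
\begin{equation}\label{quant}
\operatorname{dist}\big(\varphi(\lambda,n)+\tfrac\pi4,\ \pi\Z\big)\lesssim\frac\delta q+\frac{q^3}\lambda\simeq\frac{L^2}S,\qquad n\in Z_S.
\end{equation}

Put $t=\lambda r$ and $t_n=\lambda_nr$. By Lemma \ref{bessel}.iii, it is enough to estimate $u=\lambda^{1/2}U$, where
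\[U(t,\theta)=\sum_Sq^{1/2}\sum_{n\in Z_S}a_nJ_n(t_n)e^{in\theta},\qquad\sum_n|a_n|^2=1.\]
Norms of functions of $(t,\theta)$ are taken with respect to $t\,dt\,d\theta$, so that
\begin{equation}\label{scale}
\|u\|_{L^p(\DD)}=\lambda^{\frac12-\frac2p}\|U\|_{L^p(t\le\lambda)},\qquad\|u\|_{L^2(\DD)}\simeq1.
\end{equation}
We write $\|a\|_I$ for the $\ell^2$ norm of $(a_n)_{n\in I}$.

\begin{definition}
A pair $(S,\rho)$ is \emph{admissible} if $1\le\rho\lesssim S$, and either $\rho\gtrsim\lambda^{2/3}$ or $S\simeq\lambda$. In this case $\sqrt\rho\gtrsim q$, and we set
\[\cN=\cN(S,\rho):=\min(\sqrt\rho,L)/q\gtrsim1.\]
We denote by $\cK_p(S,\rho)$ the best constant in $\|\sum_{n\in Z_S\cap I}b_ne^{in\theta}\|_{L^p(\T)}\le\cK_p\|b\|_{\ell^2}$, over all intervals $I$ of length $\sqrt\rho$.
\end{definition}

If $h_n^2\lesssim\rho\lesssim S$ for some $n\in Z_S$, and $\rho\ge 1$, then $(S,\rho)$ is admissible: distinguish $n\ge\lambda/2$ from $n<\lambda/2$.

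\section{Reduction to a counting problem}\label{secred}

\subsection{Dyadic distance to the caustic}

Fix a smooth $\beta\ge0$, supported in $[1/2,2]$, with $\sum_{\rho\in2^\Z}\beta(\cdot/\rho)=1$ on $(0,\infty)$. For $n\in Z_S$ and $\rho$ a power of $2$ with $h_n^2\le\rho\le S$, set
\[\psi_{n,\rho}(t):=\beta\Big(\frac{\sigma(t,n)}\rho\Big)\frac{e^{i\varphi(t_n,n)}}{\sigma(t_n,n)^{1/2}}=:A_{n,\rho}(t)e^{i\varphi(t,n)}.\]
We extend it by zero to all $t>0$, and put $\psi_{n,\rho}=0$ for the other values of $\rho$. On its support, $|t_n^2-t^2|\lesssim(n^2+\rho^2)/\lambda\lesssim\lambda^{-1/3}\rho^2$, so $\sigma(t_n,n)\simeq\rho$. Moreover,
\[D\big(\varphi(t_n,n)-\varphi(t,n)\big)=\frac{(\lambda_n^2/\lambda^2-1)\,t^2}{\sigma(t_n,n)+\sigma(t,n)}=O(t^2/\rho^2).\]
By \eqref{calc}, each further derivative costs a factor $t^2/\rho^2$. Therefore
\begin{equation}\label{symbol}
|D^kA_{n,\rho}|\lesssim_k\rho^{-1/2}(t^2/\rho^2)^k.
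\end{equation}

We claim that, for $0\le t\le\lambda$,
\begin{equation}\label{decomp}
J_n(t_n)=\sqrt{\tfrac2\pi}\operatorname{Re}\Big(e^{-i\pi/4}\sum_\rho\psi_{n,\rho}(t)\Big)+E_n(t),\qquad|E_n(t)|\lesssim\frac1{h_n}\Big(1+\frac{|t-n|}{h_n}\Big)^{-3/2}.
\end{equation}
For $t\le n$, this follows from Lemma \ref{bessel}.ii. If $\sigma(t,n)\le2h_n^2$, then $t-n\lesssim h_n$ and all terms are $O(1/h_n)$. Otherwise the cutoffs add up to $1$, and $x:=(t-n)/h_n\ge1$. Then $t\lesssim h_n^3x$, and Lemma \ref{bessel}.i gives
\[|E_n|\lesssim t^2\sigma^{-7/2}\le t^{1/4}(t-n)^{-7/4}\lesssim h_n^{-1}x^{-3/2}.\]

We define the leading term $V$ and the remainder $E$ (the latter on $t\le\lambda$) by
\[v_{S,\rho}:=\sum_{n\in Z_S}a_n\psi_{n,\rho}(t)e^{in\theta},\qquad V:=\sum_{S,\rho}q^{1/2}v_{S,\rho},\qquad E:=\sum_Sq^{1/2}\sum_{n\in Z_S}a_nE_n(t)e^{in\theta}.\]
The sum involving the $\overline{\psi_{n,\rho}}$ takes the form of $V$ after conjugation and the change $\theta\to-\theta$. So it suffices to bound $V$ and $E$. Only admissible pairs occur in $V$, and only those with $\rho\gtrsim_{r_0}\lambda^{2/3}$ contribute on $t\ge r_0\lambda$.

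\subsection{A bilinear estimate}

By a \emph{pair} we mean $(n,n')\in Z^2$ with $n\le n'$. Two pairs with the same sum can be written $(n_1,n_4)$ and $(n_2,n_3)$, with $n_1\le n_2\le n_3\le n_4$. As in \cite{Ch}, we call this a \emph{zero sum set}. We put
\[s:=n_2-n_1=n_4-n_3,\qquad b:=n_3-n_1\ge s,\qquad\Omega:=sb=n_2n_3-n_1n_4.\]
For any $C^2$ function $g$,
\begin{equation}\label{second}
g(n_1)-g(n_2)-g(n_3)+g(n_4)=\int_{n_1}^{n_2}\int_\nu^{\nu+b}g''(\nu')\,d\nu'\,d\nu.
\end{equation}
For a set of pairs $\mathcal P$ and $W>0$, define
\[\cM(\mathcal P,W):=\max_{\mu,z}\#\{(n,n')\in\mathcal P:\ n+n'=\mu,\ z\le nn'\le z+W\}.\]

\begin{lemma}\label{bilinear}
For all $\rho,\rho'$ and all coefficients $z_{n,n'}$,
\[\Big\|\sum_{(n,n')\in\mathcal P}z_{n,n'}\psi_{n,\rho}\psi_{n',\rho'}e^{i(n+n')\theta}\Big\|_2^2\lesssim\frac{\rho'}\rho\,\cM\Big(\mathcal P,\frac{\rho^2}{\rho'}\Big)\sum|z_{n,n'}|^2.\]
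The left-hand side vanishes unless $\rho'\le4\rho$.
\end{lemma}

\begin{proof}
The last claim holds because $\sigma(t,n')\le\sigma(t,n)$. We expand the square and integrate in $\theta$, which leaves only zero sum sets. In the variable $y=\ln t$, for which $D=\partial_y$, their coefficients are, up to conjugation and a factor $2\pi$,
\[\Gamma=\int e^{i\Phi}\,\overline{A_{n_1,\rho}}A_{n_2,\rho}A_{n_3,\rho'}\overline{A_{n_4,\rho'}}\,t^2dy,\qquad\Phi:=\varphi(t,n_2)+\varphi(t,n_3)-\varphi(t,n_1)-\varphi(t,n_4).\]
The support has measure $O(\rho'^2)$ for $t^2dy=t\,dt$, so $|\Gamma|\lesssim\rho'/\rho$. By \eqref{second},
\[D\Phi=\int_{n_1}^{n_2}\int_\nu^{\nu+b}\frac{t^2}{\sigma(t,\nu')^3}\,d\nu'\,d\nu.\]
Write $\tilde\nu=\nu+b\in[n_3,n_4]$, $\sigma=\sigma(t,\nu)\simeq\rho$ and $\tilde\sigma=\sigma(t,\tilde\nu)\simeq\rho'$. The inner integral equals
\[\frac{\tilde\nu}{\tilde\sigma}-\frac\nu\sigma=\frac{t^2(\tilde\nu^2-\nu^2)}{\sigma\tilde\sigma(\tilde\nu\sigma+\nu\tilde\sigma)}\ge\frac{t^2b}{\sigma^2\tilde\sigma}.\]
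Hence $D\Phi\gtrsim t^2\Omega/(\rho^2\rho')$. Since the integrand is positive, \eqref{calc} also gives $|D^{k+1}\Phi|\lesssim_k(t^2/\rho'^2)^kD\Phi$. In view of \eqref{symbol}, each integration by parts gains a factor $(t^2/\rho'^2)/D\Phi\lesssim W/\Omega$, where $W=\rho^2/\rho'$. Doing this twice, we get
\[|\Gamma|\lesssim\frac{\rho'}\rho\Big(1+\frac{|n_2n_3-n_1n_4|}W\Big)^{-2}.\]
For a fixed pair, the sum of these bounds over the other pair is $O((\rho'/\rho)\cM(\mathcal P,W))$. Schur's test concludes the proof.
\end{proof}

\section{Analysis of the leading term}\label{seclead}

\subsection{Counting estimates}

\begin{lemma}\label{count}
i. For any interval $I$, $\#(Z_S\cap I)\lesssim1+|I|/q$.

ii. There is $c>0$ such that every zero sum set in $Z_S\cup Z_{S/2}$ with $\Omega\le cS$ satisfies $\Omega\lesssim L^2$.

iii. If the pairs of $\mathcal P$ have their entries in $Z_S\cup Z_{S/2}$, then
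\[\cM(\mathcal P,W)\lesssim\min\Big(1+\frac{\sqrt W}q,\ \Big(1+\frac WS\Big)\frac Lq\Big).\]
If moreover $W\lesssim S$ and $n'-n\ge b_0>0$ on $\mathcal P$, then $\cM(\mathcal P,W)\lesssim1+\min(W,L^2)/b_0$.
\end{lemma}

\begin{proof}
i. If $Z_S$ meets $[0,\lambda/2]$, then $q\simeq1$ and the claim is trivial. Assume it does not. We have $\pi k_n=\varphi(\lambda,n)+O(1)$, and $|\partial_\nu\varphi(\lambda,\cdot)|\lesssim1/q$ on the convex hull of $Z_S$. So $k_n$ takes $O(1+|I|/q)$ values on $Z_S\cap I$. If $k_n=k_{n'}$ with $n<n'$, Lemma \ref{bessel}.iv gives $n'^2-n^2\le\lambda_{n'}^2-\lambda_n^2\le4\lambda$, hence $n'-n\le4$.

ii. For $g=\varphi(\lambda,\cdot)$, the quantity \eqref{second} is comparable to $\Omega/S$. By \eqref{quant}, its distance to $\pi\Z$ is $O(L^2/S)$. If $c$ is small, it lies in $[0,\pi/2]$, and so equals this distance.

iii. Consider pairs with a given sum, whose products lie in an interval of length $W$. Any two of them satisfy $s^2\le\Omega\le W$, and i gives the first bound. Next, cut the interval into $O(1+W/S)$ pieces of length at most $cS$. Two pairs in the same piece satisfy $\Omega\lesssim\min(W,L^2)$ by ii. Thus $s\lesssim L$, and $s\lesssim\min(W,L^2)/b_0$ under the last assumption. We conclude by i.
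\end{proof}

Since $4nn'=(n+n')^2-(n'-n)^2$, the pairs with a given sum in an interval $I$ of length $\sqrt\rho$ have products within $\rho$ of each other. If $(S,\rho)$ is admissible, each integer therefore has $O(\cN)$ representations as a sum of two elements of $Z_S\cap I$. By Plancherel's theorem applied to the square, and by counting all pairs, we obtain
\begin{equation}\label{K4}
\cK_4(S,\rho)^4\lesssim\cN,\qquad\#(Z_S\cap I)^2\lesssim\cN\sqrt\rho.
\end{equation}

\subsection{Summation of the scales for $p\le4$}

For $0\le j\le\log_2(2\lambda)$, set $V_j:=\sum_Sq^{1/2}v_{S,2^{-j}S}$, so that $V=\sum_jV_j$. Define
\[Q_j:=\min\big(\eps^{-1/2},1+2^{-j}\lambda^{1/3}\big),\qquad X_j:=Q_j^2+N\min\big(1,(2^j\delta\eps^{1/2})^{-1/4}\big).\]
Admissibility shows that $q\lesssim Q_j$ whenever $v_{S,2^{-j}S}\ne0$. The sequence $X_j$ is nonincreasing, $X_{j+1}\simeq X_j$, and $X_0\le\eps^{-1}+N$.

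\begin{proposition}\label{VV}
With $\gamma=\gamma(j,j'):=2^{-|j-j'|}+2^{-\min(j,j')}$, there holds $\|V_jV_{j'}\|_2^2\lesssim\gamma^{1/2}X_{\max(j,j')}$.
\end{proposition}

\begin{proof}
We expand the product over $n\in Z_S$ and $n'\in Z_{S'}$. The claim is symmetric in $j,j'$, so it suffices to treat the terms with $n\le n'$. Then $S'\le S$. Put $\rho=2^{-j}S$, $\rho'=2^{-j'}S'$, $q'=\lambda/S'$, and let $\mathcal P$ be the set of pairs in $Z_S\times Z_{S'}$. By Lemma \ref{bilinear}, the block $(S,S')$ has squared norm $\lesssim T\|a\|_{Z_S}^2\|a\|_{Z_{S'}}^2$, where
\[T:=qq'\,\frac{\rho'}\rho\,\cM(\mathcal P,\rho^2/\rho').\]
We show that every nonzero block satisfies $T\lesssim(S'/S)^2\gamma^{1/2}X_{\max(j,j')}$. This is enough, because $\sum_{S'\le S}(S'/S)\|a\|_{Z_S}\|a\|_{Z_{S'}}\lesssim1$.

i. Suppose that $S'\ge S/2$. As $\rho'\le4\rho$, we have $j'\ge j-3$, and so $\rho'/\rho+\rho/S\lesssim\gamma$. Since $qL=q^2+N$, Lemma \ref{count}.iii gives
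\[T\lesssim\min\big(\gamma q^2+q\sqrt{\rho'},\ \gamma(q^2+N)\big)=\gamma q^2+\min\big(q\sqrt{\rho'},\gamma N\big).\]
Here $q\lesssim Q_{j'}$ and $q\sqrt{\rho'}\le(2^{-j'}q\lambda)^{1/2}\lesssim N(2^{j'}\delta\eps^{1/2})^{-1/2}$. The last minimum is bounded both by $\gamma N$ and by the geometric mean of its entries. Hence $T\lesssim\gamma^{1/2}X_{j'}$.

ii. Suppose that $S'\le S/4$. On $\mathcal P$, $n'^2-n^2=\sigma(\lambda,n)^2-\sigma(\lambda,n')^2\ge3S^2/16$. On the support of a product, $4\rho^2\ge\sigma(t,n)^2\ge n'^2-n^2$. So $j\le2$ and $\gamma\simeq1$. Furthermore, two pairs with the same sum have $b\gtrsim S^2/\lambda$, so that $\Omega\le\rho^2/\rho'$ forces $s\lesssim\lambda/\rho'$. Lemma \ref{count}.i, applied to $Z_{S'}$, gives $\cM\lesssim S'/\rho'$. Thus $T\lesssim qq'S'/S=(S'/S)^2q'^2\lesssim(S'/S)^2X_{j'}$.
\end{proof}

\begin{proposition}\label{lowp}
$\|V\|_4^4$ is bounded by the right-hand side of Theorem \ref{main}. For $2\le p<4$, $\|V\|_p\lesssim_p\lambda^{\frac2p-\frac12}(\eps^{-1}+N)^{\frac12-\frac1p}$.
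\end{proposition}

\begin{proof}
Let $j_1\ge j_2,j_3,j_4$. Group $V_{j_1}$ with $V_{j_i}$, for $i=2,3$ or $4$. The Cauchy--Schwarz inequality and Proposition \ref{VV} give
\[\int|V_{j_1}V_{j_2}V_{j_3}V_{j_4}|\lesssim\gamma(j_1,j_i)^{1/4}X_{j_1}^{1/2}X_0^{1/2}.\]
We take the geometric mean of these three bounds. Since $\sum_{0\le j\le j_1}\gamma(j_1,j)^{1/12}\lesssim1$, we find
\[\|V\|_4^4\lesssim X_0^{1/2}\sum_jX_j^{1/2}.\]
Let $\Lambda_1=\ln(2+\lambda\eps^{3/2})$ and $\Lambda_2=\ln(2/(\delta\eps))$. Both are $O(\ln\lambda)$. As $\ln\lambda\lesssim\Lambda_1+\ln(1/\eps)\lesssim\eps^{-1/2}\Lambda_1$, we have $\sum_jX_j^{1/2}\lesssim\eps^{-1/2}\Lambda_1+N^{1/2}\Lambda_2$. Consequently,
\[\|V\|_4^4\lesssim\eps^{-1}\Lambda_1+N\Lambda_2+(N/\eps)^{1/2}\ln\lambda.\]
If $N\eps\notin[\lambda^{-1/10},\lambda^{1/10}]$, the last term is $O(\eps^{-1}+N)$. Otherwise $\eps\ge\lambda^{-3/5}$ and $\delta\eps\le\lambda^{-1/2}N\eps\le\lambda^{-2/5}$, so $\Lambda_1\simeq\Lambda_2\simeq\ln\lambda$. In both cases the last term is absorbed by the first two.

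Next, $\int|\psi_{n,\rho}|^2t\,dt\lesssim\rho$, so orthogonality in $\theta$ gives $\|V_j\|_2^2\lesssim2^{-j}\lambda$. Proposition \ref{VV} gives $\|V_j\|_4^4\lesssim X_0$. By H\"older's inequality, $\|V_j\|_p\lesssim(2^{-j}\lambda)^{\frac2p-\frac12}X_0^{\frac12-\frac1p}$, which is summable in $j$ when $p<4$.
\end{proof}

\subsection{Estimate without loss for $4<p<6$}

\begin{proposition}\label{midp}
For fixed $\eps$ and $4<p<6$, $\|V\|_p\lesssim N^{\frac3p-\frac12}$.
\end{proposition}

\begin{proof}
There are now $O(1)$ values of $S$, with $q\simeq1$, $L\simeq N$ and $\cN\simeq\min(\sqrt\rho,N)$. Write $v_{S,\rho}^2=\sum_{i\ge0}B_i$. Here $B_0$ collects the terms with $|n-n'|\le\sqrt\rho$, and $B_i$, $i\ge1$, those with $2^{i-1}\sqrt\rho<|n-n'|\le2^i\sqrt\rho$. A nonzero term has $(n-n')^2\le|n^2-n'^2|\le4\rho^2$, so only $2^i\lesssim\sqrt\rho$ occurs.

Lemmas \ref{bilinear} and \ref{count}.iii give $\|B_i\|_2^2\lesssim1+2^{-i}\cN$. By \eqref{K4}, $Z_S$ has density $O(d)$ in every interval of length at least $\sqrt\rho$, where $d:=(\cN/\sqrt\rho)^{1/2}\lesssim1$. So $\|B_i\|_\infty\lesssim2^i\rho^{-1/2}d$ by Schur's test. H\"older's inequality now gives
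\[\|v_{S,\rho}\|_p^2\le\sum_i\|B_i\|_{p/2}\lesssim\sum_{2^i\lesssim\sqrt\rho}(1+2^{-i}\cN)^{\frac2p}\big(2^i\rho^{-1/2}d\big)^{1-\frac4p}\lesssim d^{1-\frac4p}+\cN^{\frac2p}\rho^{\frac2p-\frac12},\]
since $4<p<6$. We take square roots and sum over dyadic $\rho\ge1$, separating $\rho\le N^2$ from $\rho>N^2$. The result is $O(\ln(2N)+N^{\frac3p-\frac12})=O(N^{\frac3p-\frac12})$.
\end{proof}

\subsection{The critical exponent}

We use the decoupling theorem of Bourgain and Demeter \cite[Theorem 1.1]{BD} in the following rescaled and localized form. Let $I,X$ be intervals. Let $g$ satisfy $|g''|\simeq\kappa$ and $|g'''|\lesssim\kappa/|I|$ on $I$, and assume $R:=\kappa|X||I|^2\gtrsim1$. Let $\xi_n=g(n)+O(1/|X|)$ be real, and $f_I:=\sum_{n\in I}b_ne^{i(n\theta+x\xi_n)}$. If $I$ is partitioned into intervals $I'$ of length $\simeq R^{-1/2}|I|$, then for all $\eta,A>0$,
\begin{equation}\label{BD}
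\|f_I\|_{L^6(X\times\T)}\lesssim_{\eta,A}R^\eta\Big(\sum_{I'}\big\|(1+\operatorname{dist}(x,X)/|X|)^{-A}f_{I'}\big\|^2_{L^6(\R\times\T)}\Big)^{1/2}.
\end{equation}

\begin{proposition}\label{six}
For admissible $(S,\rho)$, $4\le p\le6$ and $\eta>0$,
\[\cK_p(S,\rho)\lesssim_\eta\lambda^\eta\cN^{\frac12-\frac1p},\qquad\|v_{S,\rho}\|_p\lesssim_\eta\lambda^\eta\cN^{\frac12-\frac1p}\rho^{\frac2p-\frac12}.\]
\end{proposition}

\begin{proof}
The case $p=4$ follows from \eqref{K4} and Lemmas \ref{bilinear} and \ref{count}. By H\"older's inequality we may take $p=6$.

For the first bound, it suffices to consider an interval $I$ in the convex hull of $Z_S$ with $|I|\le\min(\sqrt\rho,c\sqrt S)$, where $c$ is small. If $|I|\le L$, it contains $O(\cN)$ points of $Z_S$, and interpolation between $L^2$ and $L^\infty$ gives the constant $\cN^{1/3}$. Otherwise $L^2/S\le c^2$. Let $\xi_n$ be the integer nearest to $g(n):=\varphi(\lambda,n)/\pi+1/4$. By \eqref{quant} and Taylor's formula, $\xi_n$ differs by $O(c^2)$ from an affine function on $Z_S\cap I$. So two triples with the same sum of the $n$ have the same sum of the $\xi_n$. The $L^6(\T)$ norm of $\sum b_ne^{in\theta}$ is therefore a fixed multiple of the $L^6(\T^2)$ norm of $\sum b_ne^{i(n\theta+x\xi_n)}$. We apply \eqref{BD} with $\kappa=1/S$ and $|X|=S/L^2$; the condition on $g'''$ holds because $|I|\lesssim S^2/\lambda$. By periodicity in $x$, this reduces us to intervals of length $\simeq L$, which were treated above.

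The second bound is a variable coefficient decoupling, which we prove by the iteration of \cite{PS,BHS}. We use the variable $x=t^2/\rho^2$, for which $t\,dt=\frac12\rho^2dx$, and cut its range into intervals $Y$ of length $1/100$. The $n$ such that $\psi_{n,\rho}\not\equiv0$ on $Y$ span an interval $I_Y$ of length $O(\rho^2/t)$, and the $I_Y$ have bounded overlap. On $3Y\times I_Y$ we have $\sigma\simeq\rho$. As $\partial_\nu^2\varphi=(\rho^2x-\nu^2)^{-1/2}$,
\[|\partial_x\partial_\nu^2\varphi|\simeq\rho^{-1},\qquad|\partial_x^2\partial_\nu^2\varphi|\lesssim\rho^{-1},\qquad|\partial_x\partial_\nu^3\varphi|\lesssim(\rho|I_Y|)^{-1}.\]
Since $|A_{n,\rho}|+|\partial_xA_{n,\rho}|\lesssim\rho^{-1/2}$, the amplitudes can be frozen by the fundamental theorem of calculus and Minkowski's inequality. Thus, setting $f_I:=\sum_{n\in Z_S\cap I}b_ne^{i(\varphi(t,n)+n\theta)}$, it remains to show that
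\begin{equation}\label{goal}
\|f_{I_Y}\|_{L^6(Y\times\T)}\lesssim_\eta\lambda^{O(\eta)}\cK_6(S,\rho)\|b\|_{\ell^2}.
\end{equation}

Let $I\subset I_Y$ be an interval with $K:=|I|^2/\rho\ge\lambda^\eta$. Let $\varphi^I$ be $\varphi$ minus its first order Taylor polynomial in $\nu$ at an endpoint of $I$. Replacing $\varphi$ by $\varphi^I$ changes no $L^6(d\theta)$ norm. Cut $Y$ into intervals $X$ of length $\simeq K^{-2/3}$, and let $x_0$ be the center of $X$. For $|x-x_0|\le K^{-1/2}$, the difference between $\varphi^I$ and its linearization in $x$ at $x_0$ has total variation $O(K|x-x_0|^2)=O(1)$ in $\nu\in I$. Multipliers of bounded variation are bounded on $L^6(\T)$, by M. Riesz's theorem. So we may pass from one phase to the other, in $f_I$ and in each $f_{I'}$ with $I'\subset I$.

We apply \eqref{BD} to the linearized sum, with $g=\partial_x\varphi^I(x_0,\cdot)$ and $R\simeq K^{1/3}$. The region $|x-x_0|>K^{-1/2}$ is negligible if $A$ is large. Summing over $X$ by Minkowski's inequality, we get
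\[\|f_I\|_{L^6(Y\times\T)}\lesssim_\eta K^\eta\Big(\sum_{I'}\|f_{I'}\|^2_{L^6(Y'\times\T)}\Big)^{1/2}+\lambda^{-10}\|b\|_I,\]
where $|I'|^2/\rho\simeq K^{2/3}$ and $Y'$ is the $K^{-1/2}$-neighborhood of $Y$. We start from $I=I_Y$, for which $K\lesssim\lambda$, and iterate $O_\eta(1)$ times until $K\le\lambda^\eta$. The successive neighborhoods stay in $3Y$, and the total loss is $O_\eta(\lambda^{3\eta})$. Each final interval is covered by $O(\lambda^\eta)$ intervals of length $\sqrt\rho$. This proves \eqref{goal}.
\end{proof}

\section{Estimate of the remainder and conclusion}\label{secrem}

\begin{lemma}\label{rem}
For $4\le p\le6$,
\[\|E\|_p\lesssim\max_{(S,\rho)\ \mathrm{admissible}}q^{1/2}\rho^{\frac2p-\frac12}\cK_p(S,\rho).\]
If $a_n=0$ for $n\le r_0\lambda/2$, the maximum can be restricted to $\rho\gtrsim_{r_0}\lambda^{2/3}$.
\end{lemma}

\begin{proof}
For $l\ge1$, let $I_l:=\{n:\ l\le h_n^2<l+1\}$. This interval has length $O(\sqrt l)$. It meets $O(1)$ of the sets $Z_S$, because $\lambda-n\gtrsim\lambda^{1/3}$ on $Z$, and $(S,l)$ is admissible for each of them. By \eqref{decomp}, for $n\in I_l$,
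\[|E_n(t)|\lesssim l^{-1/2}\omega_l(t),\qquad\omega_l(t):=\big(1+|t-l^{3/2}|/\sqrt l\big)^{-3/2}.\]
We have $\omega_l(t)\le(1+|t^{2/3}-l|)^{-3/2}$, so $\sum_l\omega_l\lesssim1$. Also $\int\omega_l^{p/2}\,t\,dt\lesssim l^2$, since $p\ge4$. Let $B$ be the maximum in the statement. The definition of $\cK_p$ and the Cauchy--Schwarz inequality give
\[\|E(t,\cdot)\|_{L^p(\T)}^2\lesssim B^2\Big(\sum_l\omega_l(t)\,l^{-2/p}\|a\|_{I_l}\Big)^2\lesssim B^2\sum_l\omega_l(t)\,l^{-4/p}\|a\|^2_{I_l}.\]
We conclude by the triangle inequality in $L^{p/2}(t\,dt)$.
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorems \ref{main} and \ref{allp}]
Lemma \ref{rem} and \eqref{K4} give $\|E\|_4^4\lesssim\max qL\lesssim\eps^{-1}+N$. Also $\|E\|_2\lesssim\lambda^{1/2}$, because $U$ and $V$ satisfy this bound. With H\"older's inequality, Proposition \ref{lowp} and \eqref{scale}, this proves Theorems \ref{main} and \ref{allp}.i.

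Now fix $\eps$. For $4<p<6$, we interpolate \eqref{K4} with $\cK_\infty\lesssim\rho^{1/4}$ and find
\[\rho^{\frac2p-\frac12}\cK_p\lesssim\min(\sqrt\rho,N)^{\frac1p}\rho^{\frac1p-\frac14}\le N^{\frac3p-\frac12}.\]
Lemma \ref{rem} and Proposition \ref{midp} then give the claim.

For $p\ge6$, the Stein--Tomas theorem \cite[Chapter IX]{St} states that $\|\sum b_nJ_n(t)e^{in\theta}\|_{L^p(\R^2)}\lesssim\|b\|_{\ell^2}$. Let $\chi$ be a Schwartz function with $\hat\chi=1$ on $[-1,1]$. For $r\le1$, the function $z\mapsto J_n(zr)$ has its spectrum in $[-1,1]$, so $J_n(\lambda_nr)=\int\chi(\lambda_n-z)J_n(zr)\,dz$. Hence
\[\|u\|_{L^p(\DD)}\lesssim_\eps\lambda^{1/2}\int(1+|z-\lambda|)^{-3}(1+|z|)^{-2/p}dz\lesssim\lambda^{\frac12-\frac2p}.\qedhere\]
\end{proof}

\begin{proof}[Proof of the upper bounds in Theorem \ref{annulus}]
There are $O(\ln^2\lambda)$ terms in $V$. By Proposition \ref{six}, Lemma \ref{rem} and \eqref{scale}, $\|u\|_p$ is bounded by $C_\eta\lambda^\eta$ times the maximum over admissible pairs of
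\[\big(q\min(\sqrt\rho,L)\big)^{\frac12-\frac1p}(\rho/S)^{\frac2p-\frac12}.\]
This expression is nondecreasing in $\rho$ for $\rho\le L^2$, and decreasing afterwards. On $\rho\gtrsim\lambda^{2/3}$, it is thus bounded by a constant times its value at $L^2+\lambda^{2/3}\simeq N^2/q^2+\lambda^{2/3}$, which is $\simeq F_p(q)$. The other admissible pairs have $q\simeq1$, and their maximum is $O(G_p)$.

On $r\ge r_0$, these other pairs do not contribute to $V$. In $E$, the indices $n\le r_0\lambda/2$ contribute $O(\lambda^{-5/6})$ pointwise there, by \eqref{decomp}. This amounts to $O(\lambda^{-1/3})$ in $u$, whereas $F_p^*\gtrsim1$. The last part of Lemma \ref{rem} handles the remaining indices.
\end{proof}

\section{Optimality of the bounds}\label{seclower}

\subsection{Arithmetic progressions of modes}

In this section, $S$ need not be a power of $2$, and $\delta\in(0,1]$ is arbitrary.

\begin{lemma}\label{shell}
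There is an absolute constant $C_1\ge4$ with the following property. Let $\nu\ge0$, $\ell\ge1$, and let $\mathcal A\subset[\nu,\nu+\ell]$ be an arithmetic progression of $M\ge1$ integers. Assume that each $J_n$, $n\in\mathcal A$, has a zero $\lambda_n\in[\lambda-1,\lambda+1]$. Set $S=\sigma(\lambda,\nu)$, $q=\lambda/S$ and $u=\sum_{n\in\mathcal A}J_n(\lambda_nr)e^{in\theta}$. If $C_1(\ell^2+\nu^{2/3})\le\rho\le S/C_1$, then for $2\le p\le\infty$,
\[\|u\|_{L^p(\rho\le\sigma(\lambda r,\nu)\le2\rho)}\gtrsim(q^2M)^{\frac12-\frac1p}(\rho/S)^{\frac2p-\frac12}\|u\|_{L^2(\DD)}.\]
\end{lemma}

\begin{proof}
On the shell $\rho\le\sigma(t,\nu)\le2\rho$, the four quantities $t^2/\rho^3$, $\ell t/\rho^2$, $\ell^2/\rho$ and $\rho/\lambda$ are $O(1/C_1)$. Put $\Theta_n=\varphi(t,n)-\pi/4$ and $\theta_0=\arccos(\nu/t)$. Lemma \ref{bessel}.i and \eqref{calc} give
\[J_n(t_n)=\sqrt{\frac2{\pi\sigma(t,\nu)}}\big(\cos\Theta_n+O(1/C_1)\big),\qquad\Theta_n+n\theta_0=\sigma(t,\nu)-\frac\pi4+O(1/C_1).\]
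So $e^{in\theta_0}$ is $e^{-i\Theta_n}+O(1/C_1)$ times a unimodular factor independent of $n$. Removing this factor and taking the real part, we find
\[|u(r,\theta_0)|\gtrsim\rho^{-1/2}\sum_{n\in\mathcal A}\big(\cos^2\Theta_n-O(1/C_1)\big).\]
One integration by parts shows that the mean of $\cos^2\Theta_n$ on the shell, for $t\,dt$, is $\frac12+O(1/C_1)$. For $C_1$ large, the mean of $\sup_\theta|u|$ is therefore $\gtrsim M\rho^{-1/2}$.

On each circle, $|u|$ is the modulus of a polynomial of degree less than $M$ in $e^{id\theta}$, where $d$ is the step of $\mathcal A$. Nikolskii's inequality gives $\|u(r,\cdot)\|_{L^p(\T)}\gtrsim M^{-1/p}\sup_\theta|u|$. Finally, the shell has area $\simeq\rho^2/\lambda^2$ in $\DD$, and $\|u\|_2^2\lesssim MS/\lambda^2$ by Lemma \ref{bessel}.iii.
\end{proof}

After normalization, each dyadic shell contributes $\gtrsim q^2M$ to $\|u\|_4^4$. For $p<4$ we use the largest shell, and for $p>4$ the smallest.

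\subsection{The three examples}

All functions below are normalized in $L^2$.

\medskip
\emph{a) A radial mode.} Take for $\lambda'$ a zero of $J_0$ in $[\lambda,\lambda+4]$. Lemma \ref{shell}, with $\nu=0$ and $\ell=M=1$, gives $\|u\|_4^4\gtrsim\ln\lambda$ and $\|u\|_p\gtrsim1+\lambda^{\frac12-\frac2p}$.

\medskip
\emph{b) A mode whose caustic is at distance $\simeq\eps'$ from the boundary, $\eps\le\eps'\le1/5$.} Let $n_0=\lfloor(1-\eps')\lambda\rfloor$. Let $k$ be the smallest index with $\lambda_{k,n_0}\ge\lambda$, and then let $n\le n_0$ be the smallest nonnegative integer with $\lambda_{k,n}\ge\lambda$. By Lemma \ref{bessel}.iii,
\[\varphi(\lambda,n)\le\pi k+O(1)\le\varphi(\lambda,n_0)+O(1).\]
So $n_0-n\lesssim\eps'^{-1/2}\le\lambda^{1/3}$ by \eqref{calc}. Thus $n\ge3\lambda/4$ and $\lambda-n\simeq\eps'\lambda$, that is $q\simeq\eps'^{-1/2}$. By Lemma \ref{bessel}.iv, $\lambda':=\lambda_{k,n}\in[\lambda,\lambda+2]$, and $u=e_{k,n}$ is in the range of $P^\eps_{\lambda',\delta}$.

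The Airy approximation \cite[10.19.8]{DLMF} gives $J_n\gtrsim n^{-1/3}$ on $[n-n^{1/3},n]$. Hence
\begin{equation}\label{airy}
\|u\|_{L^p(r\ge1/2)}\gtrsim q^{1/2}\lambda^{\frac16-\frac2{3p}}.
\end{equation}
Taking $\eps'=\eps$, we also obtain
\[\|u\|_4^4\gtrsim\eps^{-1}\ln(2+\lambda\eps^{3/2}),\qquad\|u\|_p\gtrsim\eps^{\frac1p-\frac12}.\]
Indeed, these follow from \eqref{airy} if $\lambda\eps^{3/2}$ is bounded. Otherwise they follow from Lemma \ref{shell} with $\nu=n$ and $\ell=M=1$, since $S/\nu^{2/3}\simeq(\lambda\eps^{3/2})^{1/3}$.

\medskip
\emph{c) A beam along a regular $m$-gon.} Let $c>0$ be a small absolute constant, and let $m\ge2$ be an integer with $m^2\le\min(2/\eps,cN)$. Put $\alpha=\pi/m$. Since $\alpha/\sin\alpha\le\pi/2$, there is $\lambda'\in[\lambda,\lambda+2]$ with $\lambda'\sin\alpha+\pi/4\in\alpha\Z$. We rename it $\lambda$, and set $\nu=\lambda\cos\alpha$ and $\ell=cN/m\ge m$. Then $S=\lambda\sin\alpha$ and $q\simeq m$. The set
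\[\mathcal A:=\{n\in\Z\cap[\nu,\nu+\ell]:\ \lambda\sin\alpha-n\alpha+\pi/4\in\pi\Z\}\]
is a progression of step $m$, with $M\simeq cN/m^2$ elements.

We have $\lambda-\nu\ge4\lambda/m^2$ and $\ell+1\le\lambda/m^2$. So, for $n\in\mathcal A$ and $|t-\lambda|\le1$, there holds $t-n\ge3\lambda/m^2\ge\eps t$ and $\sigma(t,n)\simeq S$. By Taylor's formula at $\nu$,
\[\varphi(\lambda,n)=\lambda\sin\alpha-n\alpha+O(\ell^2/S).\]
Both $\ell^2/S$ and $\lambda^2/S^3$ are $O(c^2\delta/m)$, while $\partial_t\varphi\simeq1/m$. For $c$ small, $\vartheta_n$ must therefore cross $\pi/2+\pi\Z$ on $[\lambda-\delta,\lambda+\delta]$. Thus each $n\in\mathcal A$ gives a mode in the range of $\Pe$.

We apply Lemma \ref{shell}, with $q^2M\simeq N$. Since $m\le\lambda^{1/4}$,
\[\frac S{\ell^2+\nu^{2/3}}\gtrsim\min\Big(\frac m{c^2\delta},\lambda^{1/12}\Big).\]
As $m/\delta\le\lambda^2$, the number of available dyadic shells is $\gtrsim\ln(m/\delta)$ when $c$ is small. It follows that
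\[\|u\|_4^4\gtrsim N\ln(m/\delta),\qquad\|u\|_p\gtrsim N^{\frac12-\frac1p}.\]
For $4<p\le6$, the smallest shell gives $\|u\|_p\gtrsim G_p$ if $m=2$, and $\|u\|_{L^p(r\ge1/2)}\gtrsim F_p(m)$ if $m\ge3$.

\begin{proof}[Proof of sharpness in Theorems \ref{main}, \ref{allp} and \ref{annulus}]
Example b gives the terms involving $\eps^{-1}$ in Theorems \ref{main} and \ref{allp}.i. If $cN<4$, these terms dominate, because then $N\ln(2/(\delta\eps))\lesssim\ln\lambda$. If $cN\ge4$, use example c with the largest allowed $m$. Either $m\simeq\eps^{-1/2}$ or $m/\delta\gtrsim\lambda^{1/4}$, and in both cases $\ln(m/\delta)\gtrsim\ln(2/(\delta\eps))$. This gives the terms involving $N$.

The quantity $G_p$ is attained by example a if $p\ge6$ or $cN<4$, and by example c with $m=2$ otherwise. For fixed $\eps$, these two examples suffice for every $p$, and their shells lie in $\{r\le1/2\}$.

Finally, let $1\le q\le\eps^{-1/2}$ and $m=\max(3,\lfloor q\rfloor)$, so that $m^2\le2/\eps$. If $m^2\le cN$, example c attains $F_p(m)\simeq F_p(q)$. Otherwise $\delta/q\lesssim q^3/\lambda\le q\lambda^{-1/3}$, so $F_p(q)\simeq q^{1/2}\lambda^{\frac16-\frac2{3p}}$. This is \eqref{airy} with $\eps'=\min(q^{-2},1/5)$.
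\end{proof}

\appendix

\section{Estimates of Bessel functions: proof of Lemma \ref{bessel}}\label{appbessel}

i. We use the Liouville--Green method \cite[Chapter 6]{Ol}. Bessel's equation reads $D^2J_n+(t^2-n^2)J_n=0$. As a function of $\varphi$, $\Psi:=\sigma^{1/2}J_n$ solves
\[\Psi''+(1+\zeta)\Psi=0,\qquad\zeta:=\sigma^{-3/2}D^2\sigma^{-1/2}=O(t^4/\sigma^6)=O(\varphi^{-2}).\]
Write $\Psi=B\cos\vartheta_n$ and $\Psi'=-B\sin\vartheta_n$, with $B>0$. Then
\begin{equation}\label{prufer}
\vartheta_n'=1+\zeta\cos^2\vartheta_n,\qquad(\ln B)'=\zeta\sin\vartheta_n\cos\vartheta_n.
\end{equation}
So $\vartheta_n-\varphi$ and $\ln B$ are within $O(1/\varphi)$ of their limits at infinity. Hankel's asymptotics for fixed $n$ show that these limits are $-\pi/4$ (for a suitable determination) and $\ln\sqrt{2/\pi}$.

ii. Landau's inequality \cite{La} and $|J_0|\le1$ give $|J_n|\lesssim1/h_n$. For $n\ge2$ and $t\le t_0:=n-n^{1/3}$, we have $n^2-t^2\ge n^{4/3}$. Since $J_n(0)=0$, the maximum principle gives $|J_n(t)|\le|J_n(t_0)|(t/t_0)^{n^{2/3}}\le|J_n(t_0)|e^{-(t_0-t)/h_n}$.

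iii. The first claim follows from $\lambda_{1,n}>n+1.85\,n^{1/3}$ for $n\ge1$ \cite{QW}, and from $\lambda_{1,0}>2$. At $t=n+h_n$ we have $\varphi\simeq1$, so $\vartheta_n=O(1)$. By \eqref{prufer}, $\vartheta_n$ crosses each value of $\pi/2+\pi\Z$ upwards, hence at most once. Thus $\vartheta_n(\lambda_{k,n})=\pi k+O(1)$, which is the second claim. At a zero, $\sigma^{-1/2}|tJ_n'(t)|=B\simeq1$. The third claim then follows from $c_{k,n}^{-2}=\pi J_n'(\lambda_{k,n})^2$.

iv. Let $j$ be the $k$th zero of $J_\nu$. Watson's formula \cite[10.21.17]{DLMF} gives
\[\frac{dj}{d\nu}=2j\int_0^\infty K_0(2j\sinh z)e^{-2\nu z}dz\le\int_0^\infty K_0(z)\,dz=\frac\pi2.\]
Finally, $\lambda_{k,n}^2-n^2$ is the $k$th eigenvalue of $-\partial_r^2-r^{-1}\partial_r+n^2(r^{-2}-1)$ on $(0,1)$. It is nondecreasing in $n$ by the min-max principle. \qed

\section{Extension to spheres of revolution: proof of Theorem \ref{sphere}}

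Here $\eps$ is fixed, so $q\simeq1$. We check the ingredients used for the disk one by one.

\medskip
\emph{i. The joint spectrum.} We use the theorem of Colin de Verdi\`ere \cite[Section 6]{CdV} (see also \cite{Ze}). For a simple sphere of revolution, $H(|\nu|)+\pi|\nu|$ is smooth on $(-1,1)$, and the large joint eigenvalues, which are simple, satisfy
\begin{equation}\label{BS}
\lambda_{k,n}H(|n|/\lambda_{k,n})=\pi(k-\tfrac12)+O(\lambda_{k,n}^{-1}),\qquad k\ge1,\ n\in\Z.
\end{equation}
In our range, $\partial_\lambda(\lambda H(n/\lambda))\simeq1$. After cutting the frequency interval into $O(1)$ pieces, we may assume that each $n$ has at most one $k$. We define $Z$ and $Z_S$ as before. Then \eqref{quant} holds with $\lambda H(n/\lambda)+\pi/2$ in place of $\varphi(\lambda,n)+\pi/4$. By the twist condition, the second derivative in $n$ of this function has constant sign and size $\simeq1/\lambda$. Lemma \ref{count}.i is now trivial, and the rest of that lemma and \eqref{K4} follow as before.

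\medskip
\emph{ii. Coordinates.} Set $t=\lambda R(s)$, $t_n=\lambda_nR(s)$, $dy=ds/R(s)$ and $D=\partial_y$, with $y=0$ on the equator. The area element is $\lambda^{-2}t^2dy\,d\theta$. We keep $\sigma=\sqrt{t^2-\nu^2}$, and replace $\varphi$ by $\int_0^y\sigma\,dy$. Thus $D\varphi=\sigma$. Since $|D^kt|\lesssim_kt$, the last bound in \eqref{calc} remains true.

On $\{R\le1-\eps/2\}$ we have $|Dt|\simeq t$, so $t^2dy\simeq t|dt|$. On the remaining equatorial band, $t-n\simeq\lambda$ for $n\in Z$. It follows that $\{\sigma(t,n)\le2\rho\}$ has measure $O(\rho^2)$ for $t^2dy$, and that $\int\omega_l^{p/2}t^2dy\lesssim l^2$ for the weights of Lemma \ref{rem}.

\medskip
\emph{iii. The eigenfunctions.} Write the normalized modes as $\lambda^{1/2}w_n(y)e^{in\theta}$, with $w_n$ real. Then $D^2w_n+(t_n^2-n^2)w_n=0$. We integrate \eqref{prufer} from the equator. By step ii, $\int|\zeta|\sigma\,dy\lesssim\int t^4\sigma^{-5}dy\lesssim t^2/\sigma^3$. So there are constants $B_n>0$ and $\alpha_n$ such that, where $\sigma=\sigma(t_n,n)\gtrsim h_n^2$,
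\begin{equation}\label{wkb}
w_n=B_n\sigma^{-1/2}\Big(\cos\Big(\alpha_n+\int_0^y\sigma\,dy\Big)+O(t^2/\sigma^3)\Big),\qquad|Dw_n|\lesssim B_n\sigma^{1/2}.
\end{equation}
For $n\ge1$, each point where $\sigma=h_n^2$ lies at $y$-distance $O(h_n^{-2})$ from a turning point. Gronwall's lemma gives $|w_n|\lesssim B_n/h_n$ between the two. Beyond the turning point, the maximum principle gives $|w_n|\lesssim B_nh_n^{-1}e^{-c(n-t_n)/h_n}$, as in Appendix \ref{appbessel}. For $n=0$, integrating the equation from a pole shows that $w_0$ is comparable to its value there as long as $t\le c$. Gronwall's lemma on $c\le t\le1$ then gives $|w_0|\lesssim B_0$.

The normalization now forces $B_n\simeq1$. Hence \eqref{symbol} and \eqref{decomp} hold for $w_n$, with $B_ne^{i\alpha_n}$ in place of $\sqrt{2/\pi}\,e^{-i\pi/4}$.

The proofs of Lemmas \ref{bilinear} and \ref{rem} and of Propositions \ref{VV}, \ref{lowp} and \ref{midp} use only the properties checked in steps i to iii. They give the upper bounds for $p<6$. For $p\ge6$, the bound is Sogge's \cite{So}.

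\medskip
\emph{iv. Sharpness.} We have $H(0)=s_*$, and $H'(0)=-\pi$ by the smoothness statement in step i. Let $c$ be small. If $cN\ge1$, shift $\lambda$ by $O(1)$ so that $\lambda s_*\in\pi/2+\pi\Z$, and put $\ell=cN$. For $0\le n\le\ell$,
\[\lambda H(n/\lambda)=\lambda s_*-\pi n+O(c^2\delta),\qquad\lambda^{-1}\lesssim c^2\delta.\]
By \eqref{BS}, all of these $n$ belong to $Z$. If $cN<1$, shift $\lambda$ to an eigenvalue $\lambda_{k,0}$ instead, keep only $n=0$, and put $\ell=1$. In both cases we have $M\simeq1+N$ consecutive modes.

Near the pole $s=0$, for $C_1\ell^2\le t\le2\lambda/C_1$, we have $\sigma(t_n,n)-t=O(t/\lambda+\ell^2/t)$ and $t\,dy=\lambda\,ds$. So \eqref{wkb} becomes
\[w_n=B_nt^{-1/2}\big(\cos(\lambda s+\alpha_n')+O(1/C_1)\big)\]
for some constants $\alpha_n'$. The proof of Lemma \ref{shell} then applies to $u=\sum B_n^{-1}e^{-i\alpha_n'}w_ne^{in\theta}$, with $\Theta_n=\lambda s+\alpha_n'$ and $\theta_0=0$. For $C_1\ell^2\le\rho\le\lambda/C_1$, it gives
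\[\|u\|_{L^p(\rho\le t\le2\rho)}\gtrsim M^{\frac12-\frac1p}(\rho/\lambda)^{\frac2p-\frac12}\|u\|_{L^2(\Sigma)}.\]
We use the largest shell for $p<4$, all shells for $p=4$, and the smallest shell for $4<p\le6$. For $p>6$ we use the mode $n=0$ alone. These give the required lower bounds. \qed

\end{document}
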